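\documentstyle[amssymb,aps,preprint]{revtex}

\tightenlines
\begin{document}
\title{A rigorous bound on the exact exchange energy of strongly inhomogeneous layered electron gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an electron gas in a strong cosine potential, exact-exchange and Quantum Monte Carlo calculations give exchange energies at most a few per cent below the Local Density Approximation (LDA), although the LDA exchange hole is qualitatively wrong. We prove a bound of this kind for every Kohn-Sham potential that depends on a single coordinate: $E_{x}\geq 1.10\,E_{x}^{LDA}$, for any strength of the modulation, any number of occupied subbands, any collinear spin polarization and any occupation numbers. The best factor known so far is $1.1734$, and without the planar symmetry it cannot be lowered below $1.1733$. We also obtain a pointwise bound, with factor $1.084$, on the exchange energy per particle. The proof is analytical and exploits a sum rule that the exchange hole obeys at each in-plane distance. A quantum well shows that the factor $1.10$ cannot be replaced by $1.034$.
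\end{abstract}

\newpage

\narrowtext

Exact constraints are a principal guide in the construction of approximations to Density Functional Theory (DFT). They matter most for strongly inhomogeneous systems, where the Local Density Approximation (LDA) has no small parameter. A standard test case is the electron gas modulated along one direction, which includes quantum wells, superlattices and jellium slabs. Nekovee, Foulkes, and Needs (NFN) studied it with Variational Quantum Monte Carlo (VMC).\cite{nfn} Rigamonti, Reboredo, and Proetto (RRP) then showed that exact-exchange (XX) DFT closely reproduces the VMC exchange energies.\cite{rrp} For their three cosine potentials, the tabulated XX energies are $1.04$, $1.02$ and $0.98$ times the self-consistent LDA ones, even though the two exchange holes have little in common at the density minima. It is known that the ratio $E_{x}/E_{x}^{LDA}$ can be made arbitrarily small by squeezing the gas towards two dimensions.\cite{collapse} Calculations for particular potentials cannot tell how large it can become.

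What is rigorously known on this point comes from inequalities of the form $E_{x}\geq {\cal F}\,E_{x}^{LDA}$, valid for all Slater determinants. Here both energies are negative and refer to the same spin densities. The Lieb-Oxford inequality\cite{lo} gives ${\cal F}\simeq 1.80$. Perdew, Ruzsinszky, Sun, and Burke conjectured that the optimal factor is the one-orbital value $1.1733$,\cite{prsb} and this constraint was built into the SCAN functional.\cite{scan} Lewin, Lieb, and Seiringer (LLS) obtained ${\cal F}\simeq 1.34$,\cite{lls} and very recently Li has reached ${\cal F}=1.1734$ with a computer-assisted proof.\cite{li} Since a single orbital attains the conjectured value, no inequality valid for all systems can do appreciably better.

In this paper we show that layered systems obey a considerably stronger bound. If the Kohn-Sham (KS) potential depends only on $z$, then, in Hartree atomic units,
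\begin{equation}
E_{x}\geq -\frac{(8.57)^{1/3}}{2}\,A\sum_{\sigma }\int dz\,n(z,\sigma )^{4/3}\geq 1.10\,E_{x}^{LDA}.  \label{main}
\end{equation}
Here $A$ is the area, and $E_{x}^{LDA}$ is obtained from the exchange energy per particle of each spin component, $\varepsilon _{x}^{LDA}(n)=-\frac{3}{4}(6n/\pi )^{1/3}\simeq -0.93053\,n^{1/3}$. Nothing is assumed about the shape of the potential. Equation (\ref{main}) therefore covers the XX calculation of RRP, and also the exchange energy of the fully correlated gas whenever its exact KS potential has the planar symmetry. Our treatment of a varying density follows the method of LLS. The gain comes from using two properties of the exchange hole at each in-plane distance separately, with a subtracted potential that depends on that distance.

Exchange does not couple opposite spins, so we consider one spin component and drop the index $\sigma $. The KS orbitals are $\exp (i{\bf k}\cdot {\bf r}_{\parallel })\,\xi _{\nu }(z)/\sqrt{A}$, where the orthonormal subband wave functions satisfy
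\begin{equation}
\left[ -\frac{1}{2}\frac{\partial ^{2}}{\partial z^{2}}+V_{KS}(z)\right] \xi _{\nu }(z)=\varepsilon _{\nu }\xi _{\nu }(z).
\end{equation}
A subband below the chemical potential $\mu $ is filled up to $k_{\nu }=\sqrt{2(\mu -\varepsilon _{\nu })}$ and holds $N_{\nu }=k_{\nu }^{2}/4\pi $ electrons per unit area. The density and the local subband weights are
\begin{equation}
n(z)=\sum_{\nu }N_{\nu }|\xi _{\nu }(z)|^{2},\qquad p_{\nu }(z)=\frac{N_{\nu }|\xi _{\nu }(z)|^{2}}{n(z)},\qquad \sum_{\nu }p_{\nu }(z)=1.
\end{equation}
For two points at heights $z$ and $z^{\prime }=z+Z$, separated by the in-plane distance $R$, the density matrix is
\begin{equation}
\rho (z,z^{\prime },R)=\sum_{\nu }N_{\nu }\,j(k_{\nu }R)\,\xi _{\nu }(z)\xi _{\nu }^{*}(z^{\prime }),\qquad j(w)=\frac{2J_{1}(w)}{w}.  \label{dm}
\end{equation}
The function $j$ is an average of plane waves over a Fermi disk, so that $|j|\leq 1$ and $\int d^{2}R\,j(kR)^{2}=4\pi /k^{2}$. With the notation $v_{y}(R)=(R^{2}+y^{2})^{-1/2}$, the exchange hole and the exchange energy are given by
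\begin{equation}
h_{x}(z;z^{\prime },R)=-\frac{|\rho (z,z^{\prime },R)|^{2}}{n(z)},\qquad \varepsilon _{x}(z)=\frac{1}{2}\int d^{2}R\int dZ\,h_{x}\,v_{Z},\qquad E_{x}=A\int dz\,n\,\varepsilon _{x}.  \label{ex}
\end{equation}
Points with $n=0$ do not contribute to $E_{x}$ and are left out.

The two properties of the hole that we need follow directly from Eq. (\ref{dm}). The orthonormality of the $\xi _{\nu }$ gives
\begin{equation}
\int dz^{\prime }\,|h_{x}(z;z^{\prime },R)|=\sum_{\nu }p_{\nu }(z)\,N_{\nu }\,j(k_{\nu }R)^{2},  \label{sum}
\end{equation}
and the Cauchy-Schwarz inequality gives
\begin{equation}
|h_{x}(z;z^{\prime },R)|\leq n(z^{\prime })\sum_{\nu }p_{\nu }(z)\,j(k_{\nu }R)^{2}.  \label{depth}
\end{equation}
The usual normalization of the hole is the integral of Eq. (\ref{sum}) over the plane. Equation (\ref{sum}) itself fixes the charge of the hole on every line parallel to the $z$ axis. The potential can only redistribute this charge along the line, and Eq. (\ref{depth}) limits how tightly it can be packed around the electron.

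To make use of this, we assign to each plane the length
\begin{equation}
a(z)=[\Lambda \,n(z)]^{-1/3},\qquad \Lambda =8.57.
\end{equation}
In analogy with the auxiliary function of LLS,\cite{lls} we define
\begin{equation}
F_{a}(R,Z)=\sup_{b\geq a}\left[ t\,(2v_{Z}-v_{a}-v_{b})-t^{2}(v_{Z}-v_{b})\right] ,\qquad t=(a/b)^{3}.  \label{F}
\end{equation}
The choices $b=a$ and $b\rightarrow \infty $ show that $F_{a}\geq (v_{Z}-v_{a})_{+}$, where the subscript $+$ denotes the positive part. Let primes denote values at $z^{\prime }$, and suppose that $n^{\prime }\leq n$. Taking $b=a^{\prime }$ in Eq. (\ref{F}), so that $t=n^{\prime }/n$, we find $t(2v_{Z}-v_{a}-v_{a^{\prime }})\leq F_{a}+t^{2}F_{a^{\prime }}$, that is,
\begin{equation}
2v_{Z}\leq \left[ v_{a}+\frac{n}{n^{\prime }}F_{a}\right] +\left[ v_{a^{\prime }}+\frac{n^{\prime }}{n}F_{a^{\prime }}\right] .  \label{pair}
\end{equation}
This inequality is symmetric in the two points, so it also holds for $n^{\prime }>n$. We multiply it by $|\rho |^{2}/4$ and integrate. All terms are non-negative, and the two brackets give equal contributions. Using Eq. (\ref{sum}) for the term with $v_{a}$ and Eq. (\ref{depth}) for the term with $F_{a}$, and measuring $R$ and $Z$ in units of $a(z)$, we arrive at
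\begin{equation}
-\frac{E_{x}}{A}\leq \frac{\Lambda ^{1/3}}{2}\int dz\,n(z)^{4/3}\sum_{\nu }p_{\nu }(z)\left[ P(x_{\nu })+\frac{Q(x_{\nu })}{\Lambda }\right] ,\qquad x_{\nu }=2k_{\nu }a(z),  \label{reduced}
\end{equation}
where
\begin{equation}
P(x)=\frac{x^{2}}{16\pi }\int d^{2}R\,j(xR/2)^{2}\,v_{1}(R),\qquad Q(x)=\int d^{2}R\,j(xR/2)^{2}\int_{-\infty }^{\infty }dZ\,F_{1}(R,Z).  \label{PQ}
\end{equation}
These two functions do not depend on the system. Since the weights $p_{\nu }$ add up to one, Eq. (\ref{main}) will follow from the one-variable inequality
\begin{equation}
Q(x)\leq \Lambda \,D(x),\qquad D(x)\equiv 1-P(x),\qquad x>0.  \label{goal}
\end{equation}

To prove it, we split $F_{1}=(v_{Z}-v_{1})_{+}+G$, and accordingly $Q=Q_{0}+Q_{1}$, with
\begin{equation}
Q_{1}(x)=2\int d^{2}R\,j(xR/2)^{2}\,g(R),\qquad g(R)=\int_{0}^{\infty }dZ\,G(R,Z).  \label{Q1}
\end{equation}
The functions $P$ and $Q_{0}$ can be calculated exactly. The two-dimensional Fourier transform of $(k^{2}/4\pi )j(kR)^{2}$ is $s(q/2k)$, the normalized overlap of two Fermi disks. Here $s(u)=(4/\pi )\int_{u}^{1}dw\sqrt{1-w^{2}}$ for $u\leq 1$, and $s(u)=0$ otherwise. The transform of $v_{Z}$ is $2\pi e^{-q|Z|}/q$. Parseval's identity and an integration by parts then give the known one-subband kernel\cite{horowitz}
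\begin{equation}
\frac{x^{2}}{16\pi }\int d^{2}R\,j(xR/2)^{2}\,v_{Z}=x\int_{0}^{1}du\,s(u)\,e^{-xu|Z|}=\frac{1-D(x|Z|)}{|Z|},  \label{kernel}
\end{equation}
with
\begin{equation}
D(x)=\frac{4}{\pi }\int_{0}^{1}du\,\sqrt{1-u^{2}}\,e^{-xu}.  \label{D}
\end{equation}
Integration over $|Z|\leq 1$ leads to
\begin{equation}
Q_{0}(x)=\frac{32\pi }{x^{2}}\left[ T(x)-P(x)\right] ,\qquad T(x)=\int_{0}^{x}dw\,\frac{P(w)}{w}.  \label{Q0}
\end{equation}
Expanding the exponential in Eq. (\ref{D}), we obtain the series
\begin{equation}
D=\sum_{m\geq 0}(-1)^{m}c_{m},\qquad T=\sum_{m\geq 1}(-1)^{m-1}\frac{c_{m}}{m},\qquad c_{m+2}=\frac{x^{2}\,c_{m}}{(m+2)(m+4)},  \label{series}
\end{equation}
with $c_{0}=1$ and $c_{1}=4x/3\pi $. Their terms decrease for $m\geq x$, so from there on the truncation error is smaller than the first omitted term. The few values that we need are collected in Table I. A comparison of power series also shows that
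\begin{equation}
Q_{0}(x)=128\int_{0}^{1}du\,u^{2}\sqrt{1-u^{2}}\int_{0}^{1}dw\,w\ln (1/w)\,e^{-xuw}.
\end{equation}
As a positive superposition of exponentials, $Q_{0}$ is log-convex, and in particular convex.

The term $Q_{1}$ is the price paid for letting the density vary arbitrarily fast. We claim that $g$ obeys the two bounds
\begin{equation}
g(R)\leq 0.029\,v_{1}(R)  \label{gA}
\end{equation}
and
\begin{equation}
g(R)\leq \frac{1}{3\sqrt{3}}\left[ \frac{v_{1}^{3}}{6}+\int_{1}^{\infty }dy\,\frac{v_{y}^{3}}{1+y}\right] .  \label{gB}
\end{equation}
Both rest on the following estimates, valid for $b\geq y$:
\begin{equation}
v_{y}-v_{b}\leq \kappa \,v_{y}^{2}\sqrt{b^{2}-y^{2}},\qquad v_{y}-v_{b}\leq \frac{1}{2}v_{y}^{3}\,(b^{2}-y^{2}),\qquad \kappa =0.3003.  \label{diff}
\end{equation}
The second one expresses the convexity of $v_{y}$ as a function of $y^{2}$. For the first, put $w=v_{y}/v_{b}\geq 1$. Then $(v_{y}-v_{b})^{2}/[v_{y}^{4}(b^{2}-y^{2})]=(w-1)/[w^{2}(w+1)]$. This is largest at $w=(1+\sqrt{5})/2$, where it equals $w^{-5}<\kappa ^{2}$.

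Consider first $0\leq Z\leq 1$. With $\tau =1/b$ and $t=\tau ^{3}$, Eq. (\ref{F}) gives
\begin{eqnarray}
G(R,Z) &=&\sup_{0<\tau \leq 1}\,(1-t)\left[ t\,(v_{1}-v_{b})-(1-t)(v_{Z}-v_{1})\right]  \nonumber \\
&\leq &\sup_{0<\tau \leq 1}\,(1-t)\left[ t\,(v_{1}-v_{b})-\frac{1}{2}(1-t)\,v_{1}^{3}\,(1-Z^{2})\right] ,  \label{inner}
\end{eqnarray}
where the convexity of $v_{Z}$ in $Z^{2}$ has been used. The last expression is a convex, non-decreasing function of $Z^{2}$, equal to $G(R,1)$ at $Z=1$. It vanishes at $Z^{2}=1/3$, because Eq. (\ref{diff}) and $3\tau \leq 2+\tau ^{3}$ imply $t(v_{1}-v_{b})\leq v_{1}^{3}(\tau -\tau ^{3})/2\leq v_{1}^{3}(1-t)/3$. Hence $G(R,Z)\leq G(R,1)(3Z^{2}-1)_{+}/2$, and
\begin{equation}
\int_{0}^{1}dZ\,G\leq \frac{G(R,1)}{3\sqrt{3}}\leq \frac{1}{3\sqrt{3}}\min \left\{ 0.234\,\kappa \,v_{1}^{2},\;\frac{v_{1}^{3}}{6}\right\} .  \label{gin}
\end{equation}
In the last step we inserted Eq. (\ref{diff}) in $G(R,1)=\sup t(1-t)(v_{1}-v_{b})$, and used\cite{maxima} $\tau ^{2}(1-\tau ^{3})\sqrt{1-\tau ^{2}}<0.234$ and $\tau (1-\tau ^{2})(1-\tau ^{3})<1/3$.

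For $Z>1$ we have $G=F_{1}$ and $v_{Z}<v_{1}$, so the bracket in Eq. (\ref{F}) is at most $t(1-t)(2v_{Z}-v_{1}-v_{b})$. Thus $G=0$ if $2v_{Z}\leq v_{1}$. Otherwise we define $y>1$ by $v_{y}=2v_{Z}-v_{1}$, and Eq. (\ref{diff}) yields
\begin{equation}
G\leq \sup_{b\geq y}\frac{v_{y}-v_{b}}{b^{3}}\leq \frac{1}{3\sqrt{3}}\min \left\{ \frac{2\kappa \,v_{y}^{2}}{y^{2}},\;\frac{v_{y}^{3}}{y}\right\} ,  \label{outer}
\end{equation}
the two maxima being located at $b^{2}=3y^{2}/2$ and $b^{2}=3y^{2}$. We take $y$ as the integration variable, with $dZ=y\,v_{y}^{3}\,dy/(2Zv_{Z}^{3})$. Now $v_{Z}$ is the mean of $v_{1}$ and $v_{y}$, and $Zv_{Z}=(1-R^{2}v_{Z}^{2})^{1/2}$ is a concave function of $v_{Z}$. Therefore
\begin{equation}
Zv_{Z}^{3}\geq \frac{v_{1}+yv_{y}}{2}\left( \frac{v_{1}+v_{y}}{2}\right) ^{2}\geq \max \left\{ \sqrt{y}\,(v_{1}v_{y})^{3/2},\;\frac{1+y}{2}\,v_{y}^{3}\right\} .  \label{jac}
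\end{equation}
The second entries of Eqs. (\ref{gin}), (\ref{outer}) and (\ref{jac}) give Eq. (\ref{gB}). The first entries of Eqs. (\ref{outer}) and (\ref{jac}) give
\begin{equation}
\int_{1}^{\infty }dZ\,G\leq \frac{\kappa }{3\sqrt{3}}\,v_{1}^{-3/2}\int_{1}^{\infty }dy\,\frac{v_{y}^{7/2}}{y^{3/2}}=\frac{2\kappa \,v_{1}}{9\sqrt{3}}\;\frac{\beta ^{2}(3+2\beta +\beta ^{2})}{(1+\beta +\beta ^{2}+\beta ^{3})^{2}},\qquad \beta =\sqrt{v_{1}}.
\end{equation}
Here the substitution $w=y^{2}v_{y}^{2}$ reduces the integral over $y$ to $(2R^{4})^{-1}\int_{\beta ^{4}}^{1}dw\,w^{-5/4}(1-w)$. The last fraction is at most $2/5$. Indeed, this statement is equivalent to
\[
2(\beta ^{-2}+\beta ^{4})+4(\beta ^{-1}+\beta ^{3})+(1-\beta )^{2}\geq 10,
\]
and the first two terms are at least $3\cdot 2^{1/3}>3.7$ and $16\cdot 3^{-3/4}>7$. Adding Eq. (\ref{gin}) and using $v_{1}\leq 1$, we get $g\leq \kappa \,(0.234+4/15)\,v_{1}/(3\sqrt{3})<0.029\,v_{1}$, which is Eq. (\ref{gA}).

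We can now verify Eq. (\ref{goal}), in three ranges of $x$. For $x\geq 1$ we use Eq. (\ref{gA}), which implies
\begin{equation}
Q(x)\leq \overline{Q}(x)\equiv Q_{0}(x)+0.029\,\frac{32\pi P(x)}{x^{2}}=\frac{32\pi }{x^{2}}\left[ T(x)-0.971\,P(x)\right] .  \label{Qbar}
\end{equation}

$i)$ Let $1\leq x\leq 8$. By Eq. (\ref{kernel}), $P(x)/x$ is log-convex. So is $\overline{Q}$, since sums and products preserve this property. On the other hand, $(\ln D)^{\prime \prime }$ is the variance of $u$ for the probability density proportional to $\sqrt{1-u^{2}}\,e^{-xu}$ on $[0,1]$. This density is decreasing, so it is a mixture of uniform densities on intervals $[0,l]$ with $l\leq 1$. It follows that $\langle u^{2}\rangle \leq 2\langle u\rangle /3$, and the variance is at most $1/9$. Thus $[\ln (\overline{Q}/D)]^{\prime \prime }\geq -1/9$. Between consecutive integers, $\ln (\overline{Q}/D)$ can then exceed the larger of its end values by at most $1/72$. From Table I,
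\[
\overline{Q}/D\leq 8.45\,e^{1/72}<8.57.
\]

$ii)$ Let $x\geq 8$. The function $xD(x)=(4/\pi )\int_{0}^{x}dw\,(1-w^{2}/x^{2})^{1/2}e^{-w}$ is increasing. Hence $xD>1.252$, and $\Lambda x^{2}D/32\pi >0.106\,x$. Since $P$ is increasing and $T^{\prime }\leq 1/x$, Table I and the inequality $\ln w\leq w-1$ give
\[
T-0.971\,P\leq 0.803+\ln (x/8)\leq 0.106\,x-0.197-\ln 0.848<0.106\,x,
\]
so that $\overline{Q}<\Lambda D$ again.

$iii)$ Let $0<x\leq 1$. Here we use Eq. (\ref{gB}), whose right side decreases with $R$. The weight $j(xR/2)^{2}$ in Eq. (\ref{Q1}) is at most one, and its integral is the area of a disk of radius $4/x$. We therefore obtain an upper bound by replacing the weight with the indicator function of that disk. With $S=(1+16/x^{2})^{1/2}$, and using
\[
\int_{1}^{\infty }\frac{dy}{(1+y)\sqrt{y^{2}+S^{2}-1}}=\int_{0}^{1/2}\frac{dw}{\sqrt{1-2w+S^{2}w^{2}}}=\frac{\ln (1+S)}{S},
\]
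we find
\begin{equation}
Q_{1}(x)\leq B(x)\equiv \frac{4\pi }{3\sqrt{3}}\left[ \ln 2+\frac{1}{6}-\frac{\ln (1+S)+1/6}{S}\right] .
\end{equation}
The subtracted term is an increasing concave function of $1/S$, which in turn is concave in $x$. So $B$ is convex, and $M=\Lambda D-Q_{0}-B$ satisfies $M^{\prime \prime }\leq \Lambda D^{\prime \prime }\leq \Lambda /4<2.16$. At $x=0$, $1/2$ and $1$ we have, respectively, $B<2.080$, $1.369$, $1.024$ and $Q_{0}<6.284$, $5.426$, $4.723$. Consequently $M>0.19$, $0.19$, $0.05$ at these three points. On $[0,1/2]$ this gives $M>0.19-2.16/32>0$. On $[1/2,1]$, with $d=1-x$, it gives
\[
M>0.05+0.28\,d-1.08\,d\,(1/2-d)=0.05-0.26\,d+1.08\,d^{2}>0.
\]
This establishes Eq. (\ref{goal}). Since $(8.57)^{1/3}/2<1.0233<1.10\times 0.9305$, the proof of Eq. (\ref{main}) is complete.

The result extends to periodic potentials, such as the NFN system in the thermodynamic limit. In that case $\nu $ labels Bloch states, the sums over $\nu $ include an integral over the Brillouin zone, and Eq. (\ref{sum}) is Parseval's identity for the Bloch expansion. The coordinate $z$ is integrated over one period, and $z^{\prime }$ over the whole line. The two brackets of Eq. (\ref{pair}) still contribute equally, because the integrands are invariant under a common shift of $z$ and $z^{\prime }$ by a period. Equation (\ref{main}) then holds per period.

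The result also extends to arbitrary occupations $0\leq f_{\nu }({\bf k})\leq 1$, as found at finite temperature or for anisotropic Fermi surfaces. Now $N_{\nu }=\int d^{2}k\,f_{\nu }/(2\pi )^{2}$, and $j(k_{\nu }R)$ is replaced by the average $j_{\nu }({\bf R})$ of $\exp (i{\bf k}\cdot {\bf R})$ with weight $f_{\nu }$. Equations (\ref{sum}) and (\ref{depth}) hold with $|j_{\nu }|^{2}$. Note that $\int_{0}^{1}dZ\,(v_{Z}-v_{1})=\int_{0}^{1}dy\,y^{2}v_{y}^{3}$. After Eq. (\ref{gA}) or (\ref{gB}) is inserted, $|j_{\nu }|^{2}$ is therefore integrated against a positive combination of $v_{1}$ and the functions $v_{y}^{3}$. Their Fourier transforms, $2\pi e^{-q}/q$ and $2\pi e^{-qy}/y$, are positive and decreasing. By the Riesz rearrangement inequality and the bathtub principle,\cite{liebloss} each such integral is largest, at fixed $N_{\nu }$, for a filled Fermi disk. This is the case already treated.

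RRP compared exchange-energy densities as well as total energies, and for these there is a local counterpart of Eq. (\ref{main}). Let $n_{*}$ be any number such that $n(z^{\prime })\leq n_{*}$ for $|z^{\prime }-z|\leq a_{*}\equiv (8.2\,n_{*})^{-1/3}$. The maximum of the density is always a possible choice. We insert $v_{Z}\leq v_{a_{*}}+(v_{Z}-v_{a_{*}})_{+}$ in Eq. (\ref{ex}), and use Eqs. (\ref{sum}) and (\ref{depth}) to obtain
\begin{equation}
-\varepsilon _{x}(z)\leq \frac{1}{2a_{*}}\sum_{\nu }p_{\nu }(z)\left[ P(2k_{\nu }a_{*})+\frac{Q_{0}(2k_{\nu }a_{*})}{8.2}\right] .
\end{equation}
For $0\leq x\leq 8$, argument $i)$ and Table I give $Q_{0}/D\leq 8.07\,e^{1/72}<8.2$. For $x\geq 8$, argument $ii)$ gives $T-P\leq 0.779+\ln (x/8)<0.102\,x<8.2\,x^{2}D/32\pi $. The bracket is thus at most one, and
\begin{equation}
\varepsilon _{x}(z)\geq -\frac{1}{2}(8.2\,n_{*})^{1/3}\geq 1.084\,\varepsilon _{x}^{LDA}(n_{*}).  \label{local}
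\end{equation}
In particular, on the plane where the density is highest, the magnitude of the exact exchange-energy density can never exceed its LDA value by more than $8.4$\%.

It remains to see how much room is left in Eq. (\ref{main}). We take the infinite-barrier well of unit width, a model often used for the dimensional crossover,\cite{collapse} with $\xi _{0}(z)=\sqrt{2}\sin \pi z$ and $k_{0}=5$. Only this subband is occupied, since $k_{0}^{2}<3\pi ^{2}$. By Eq. (\ref{kernel}), the mean exchange energy per particle is $\overline{\varepsilon }_{x}=-5\int_{0}^{1}du\,s(u)H(10u)$, with the usual form factor
\begin{eqnarray}
H(q) &=&\int_{0}^{1}dz\int_{0}^{1}dz^{\prime }\,\xi _{0}(z)^{2}\xi _{0}(z^{\prime })^{2}e^{-q|z-z^{\prime }|}  \nonumber \\
&=&\frac{1}{q^{2}+4\pi ^{2}}\left[ 3q+\frac{8\pi ^{2}}{q}-\frac{32\pi ^{4}(1-e^{-q})}{q^{2}(q^{2}+4\pi ^{2})}\right] .
\end{eqnarray}
The fourth derivative of $H$ is positive, so the two-point Gauss rule for the weight $s(u)$ gives a lower bound on the integral. The first four moments of $s$ are $4/3\pi $, $1/8$, $8/45\pi $ and $1/32$. They lead to the nodes $0.14051$ and $0.59703$, with weights $0.28123$ and $0.14318$. At these nodes $H(10u)$ equals $0.7639$ and $0.3990$, and hence $|\overline{\varepsilon }_{x}|>1.3595$. For the same density,
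\begin{equation}
|\overline{\varepsilon }_{x}^{LDA}|=\frac{3}{4}\left( \frac{6}{\pi }\cdot \frac{25}{4\pi }\right) ^{1/3}\frac{2^{4/3}\,\Gamma (11/6)}{\sqrt{\pi }\,\Gamma (7/3)}<1.3146.
\end{equation}
The optimal factor for layered systems therefore satisfies
\begin{equation}
1.034<\sup \frac{E_{x}}{E_{x}^{LDA}}<1.10.  \label{range}
\end{equation}
The ratio $1.04$ obtained from the data of RRP at $q/k_{F}^{0}=1.11$ lies in this interval, which suggests that their most inhomogeneous system is within about $6$\% of the largest ratio that any one-dimensional potential can produce. This comparison is only indicative, because their XX and LDA energies were evaluated at separate self-consistent densities.

In summary, we have proved that the magnitude of the exact exchange energy of an electron gas with planar symmetry exceeds its LDA value by less than $10$\%, however strong the inhomogeneity. The best general inequality allows $17.3$\%, an excess that single orbitals do reach and that layered systems cannot approach. In particular, the conjectured tight bound on exchange\cite{prsb} holds for this class with a finite margin. Equations (\ref{main}) and (\ref{local}) are exact constraints against which approximate functionals and model holes can be tested in slabs, wells and superlattices. We have not determined the optimal factor within the interval of Eq. (\ref{range}). The proof does not use the fact that $|\rho |^{2}$ is a positive semidefinite kernel, which is the basis of Li's method,\cite{li} and combining that property with Eq. (\ref{sum}) is a natural way to try to narrow the interval.

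\begin{table}[tbp]
\caption{The functions $D$ and $T$ from the series of Eq. (\ref{series}), to five decimals, and the ratios $Q_{0}/D$ and $\overline{Q}/D$ from Eqs. (\ref{Q0}) and (\ref{Qbar}), rounded upwards.}
\begin{tabular}{ccccc}
$x$ & $D$ & $T$ & $Q_{0}/D$ & $\overline{Q}/D$ \\ \hline
0 & 1 & 0 & 6.29 & -- \\
1/2 & 0.81581 & 0.19768 & 6.66 & -- \\
1 & 0.67679 & 0.37019 & 6.98 & 8.38 \\
2 & 0.48788 & 0.65766 & 7.50 & 8.27 \\
3 & 0.37117 & 0.88915 & 7.84 & 8.39 \\
4 & 0.29509 & 1.08120 & 8.02 & 8.45 \\
5 & 0.24297 & 1.24444 & 8.07 & 8.44 \\
6 & 0.20564 & 1.38594 & 8.04 & 8.35 \\
7 & 0.17786 & 1.51057 & 7.95 & 8.22 \\
8 & 0.15651 & 1.62181 & 7.82 & 8.06
\end{tabular}
\end{table}

\begin{references}
\bibitem{maxima} The logarithm of each of these two functions has a second derivative of at most $-3$ on $(0,1)$. The maximum is therefore at most $f\exp (\ell ^{2}/6)$, where $f$ and $\ell $ are the value and the logarithmic derivative at any point. For the first function at $\tau =2/3$, $f<0.2332$ and $|\ell |<0.1$. For the second at $\tau =1/2$, $f=21/64$ and $|\ell |=4/21$.
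\end{references}

\end{document}
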